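# Painlevé I with large initial data: a proof along one straight line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long, Li, Liu and Zhao determined how a real solution of $y''=6y^2+t$ behaves as $t\to-\infty$ when one of $y(0)$, $y'(0)$ is large. We give a short proof of all three of their theorems. The only asymptotic tool is the Liouville–Green approximation on one straight line, which stays away from every turning point.

## 1. Introduction

Consider the meromorphic solution of
$$y''=6y^2+t,\qquad y(0)=a,\quad y'(0)=b,\qquad a,b\in\mathbb R .$$
As $t\to-\infty$ it is oscillatory (type A), a separatrix (type B), or singular (type C). Kapaev [K1] expressed the type and the asymptotic parameters through the Stokes multipliers $s_k$ of a linear system. The problem is to compute these multipliers from $(a,b)$.

**Previous results.** Bender and Komijani [BK] found, partly numerically, that types A and C alternate as $b\to+\infty$ or $a\to-\infty$, and they found the growth law of the separatrix data.

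Long, Li, Liu and Zhao [LLLZ, Theorems 1–3] established this, obtained limiting connection formulas, and also treated $a\to+\infty$. They use the uniform asymptotics of [BCLM]. Airy approximations at two turning points are matched along a Stokes curve. For $a\to+\infty$ they add a Bessel approximation, where three turning points merge with a pole.

Long and Li [LL] let both data grow. They also shortened the argument by noting that one Stokes multiplier, and so one Airy approximation, suffices. Long, Jiang and Li [LJL] carried the Airy analysis to all orders. In a different setting, Masoero [BM, Appendix] obtained WKB asymptotics for the monodromy of the same linear equation, in coordinates determined by the trajectories of a quadratic differential.

**What is new.** The contribution is the proof. It rests on the inequality
$$\operatorname{Re}(\tau^3-\lambda^3)>0\quad\text{on the line }\operatorname{Re}\lambda=\tfrac12|\tau|,\qquad\text{if }|\arg\tau|\le\tfrac\pi7 .$$
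This line joins the two sectors that define $s_0$, so a single contraction estimate on it computes $s_0$. All three theorems then follow by rotating the data. The proof needs no Airy or Bessel functions, Stokes curves, conformal changes of variable or matching.

The estimate also holds for complex data. This shows that there is exactly one separatrix near each predicted value. The alternation of types requires that fact, and it does not follow from a formula "cosine $+\,o(1)$" on the real axis alone.

The general tools are classical. Lemma 2 is the Liouville–Green bound [O, Ch. 6], and we include its proof. Passing around a turning point goes back to Zwaan (see [F]), and the use of rotations follows Sibuya [S]. From [LL] we take the idea of computing only one multiplier.

We quote only the background in §§2.1–2.2. It defines the quantities in the theorem, is also the starting point of [LLLZ], and says nothing about large initial data.

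## 2. Background and statement

### 2.1. Stokes multipliers

The following facts are standard [FIKN, K1, K2]. At $t=0$ the linear system associated with Painlevé I is
$$\frac{d\Phi}{d\lambda}=\begin{pmatrix}-b&2(\lambda^2+a\lambda+a^2)\\ 2(\lambda-a)&b\end{pmatrix}\Phi. \tag{1}$$
(The diagonal is misprinted with the opposite sign in [LLLZ]. System (1) is the one that follows from their Lax pair and gives their scalar equation (3.2).)

Put $\Lambda=\frac45\lambda^{5/2}$. For $(a,b)\in\mathbb C^2$ and $k\in\mathbb Z$ there is a unique solution with
$$\Phi_k=\frac1{\sqrt2}\begin{pmatrix}\lambda^{1/4}&\lambda^{1/4}\\ \lambda^{-1/4}&-\lambda^{-1/4}\end{pmatrix}\bigl(I+O(\lambda^{-1/2})\bigr)\begin{pmatrix}e^{\Lambda}&0\\0&e^{-\Lambda}\end{pmatrix}$$
as $\lambda\to\infty$ in $(2k-3)\frac\pi5<\arg\lambda<(2k+1)\frac\pi5$. The Stokes multipliers are defined by
$$\Phi_{k+1}=\Phi_k\begin{pmatrix}1&s_k\\0&1\end{pmatrix}\quad(k\text{ odd}),\qquad \Phi_{k+1}=\Phi_k\begin{pmatrix}1&0\\ s_k&1\end{pmatrix}\quad(k\text{ even}). \tag{2}$$
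They are entire functions of $(a,b)$ and satisfy
$$s_{k+5}=s_k,\qquad s_k=i(1+s_{k+2}s_{k+3}),\qquad\text{and, for real }a,b,\quad s_{-k}=-\overline{s_k}. \tag{3}$$

### 2.2. Kapaev's classification

Let $a,b$ be real, let $T=-t\to+\infty$, and put $\kappa=\frac{19}8\log2+\frac58\log3$. The following is proved in [K1, K2, LX].

**(A)** If $1+s_2s_3>0$, then
$$y=-\sqrt{T/6}-d\,T^{-1/8}\cos\Bigl(24^{1/4}\bigl[\tfrac45T^{5/4}-\tfrac58d^2\log T+\theta\bigr]\Bigr)+O(T^{-3/4}).$$
Writing $D=24^{1/4}d^2$, the parameters are
$$D=-\tfrac1\pi\log|s_0|,\qquad 24^{1/4}\theta=-\arg s_3-\tfrac\pi4-\kappa D-\arg\Gamma(-\tfrac{iD}2)\pmod{2\pi}. \tag{4}$$

**(B)** If $1+s_2s_3=0$, then $y\sim\sqrt{T/6}$. These solutions form a one-parameter family, labelled by $h=s_1-s_4$.

**(C)** If $1+s_2s_3<0$, then $y$ has infinitely many negative poles. Wherever the secant stays bounded,
$$y=-\sqrt{T/6}+\sqrt{3T/2}\,\sec^2\Bigl(\tfrac25\,24^{1/4}T^{5/4}+\tfrac58\rho\log T+\sigma\Bigr)+O(T^{-3/4}),$$
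with
$$\rho=\tfrac1{2\pi}\log|s_0|,\qquad \sigma=\tfrac12\arg s_2-\tfrac\pi4+\kappa\rho+\tfrac12\arg\Gamma(\tfrac12-i\rho)\pmod\pi. \tag{5}$$

The expressions for $d,\theta,h,\rho,\sigma$ are exactly those of [LLLZ]. The formulas for $y$ incorporate Long and Xia's correction of two constant phases [LX]. This is why they contain $-\cos$ and $\sec^2$ in place of $\cos$ and $1/\sin^2$.

### 2.3. The theorem

With $\mathrm B$ the beta function, set
$$Q=\tfrac25\mathrm B(\tfrac12,\tfrac16)=\tfrac{2\sqrt3}5\mathrm B(\tfrac12,\tfrac13),\qquad P=\sqrt3\,Q=\tfrac65\mathrm B(\tfrac12,\tfrac13).$$
The two expressions for $Q$ agree by the reflection formula for $\Gamma$. In the notation of [LLLZ], $P=P_0$ and $Q=Q_0=H_0$. We parametrize the initial data by $\xi\to+\infty$:

| Case | Fixed real datum | Large datum | Phase shift $\gamma$ |
|---|---|---|---|
| I$_\pm$ | $a$ | $b=\pm2\xi^{3/5}$ | $\pm\pi/3$ |
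| II | $b$ | $a=-\xi^{2/5}$ | $0$ |
| III | $b$ | $a=\xi^{2/5}$ | not used |

**Theorem 1.** *In cases I$_\pm$ and II there is a smooth real function, defined for large $\xi$, with*
$$\varphi(\xi)=Q\xi-\gamma+O(\xi^{-1/5}),\qquad \varphi'(\xi)>0,$$
*such that (a)–(c) hold for large $\xi$. Here $\xi_n$ is defined by $\varphi(\xi_n)=(n-\frac12)\pi$.*

*(a) The solution is of type B exactly at the points $\xi_n$, and*
$$\xi_n=\frac{(n-\frac12)\pi+\gamma}{Q}+O(n^{-1/5}),\qquad h_n=(-1)^{n-1}\,2e^{P\xi_n}\bigl(1+O(n^{-1/5})\bigr).$$

*(b) For $\xi_{2m}<\xi<\xi_{2m+1}$ it is of type A, and*
$$\begin{aligned}
D&=\tfrac1\pi\bigl\{P\xi-\log(2\cos\varphi)\bigr\}+O(\xi^{-1/5}),\\
24^{1/4}\theta&=2(Q\xi-\gamma)+\tfrac\pi4-\kappa D-\arg\Gamma(-\tfrac{iD}2)+O(\xi^{-1/5}).
\end{aligned}$$

*(c) For $\xi_{2m-1}<\xi<\xi_{2m}$ it is of type C, and*
$$\begin{aligned}
\rho&=-\tfrac1{2\pi}\bigl\{P\xi-\log(-2\cos\varphi)\bigr\}+O(\xi^{-1/5}),\\
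\sigma&=Q\xi-\gamma-\tfrac\pi2+\kappa\rho+\tfrac12\arg\Gamma(\tfrac12-i\rho)+O(\xi^{-1/5}).
\end{aligned}$$

*(d) In case III the solution is of type C for all large $\xi$, and*
$$\rho=\tfrac1\pi Q\xi+O(\xi^{-1/5}),\qquad \sigma=-\tfrac{\sqrt3}2Q\xi+\kappa\rho+\tfrac12\arg\Gamma(\tfrac12-i\rho)+O(\xi^{-1/5}).$$

*The implied constants depend only on the fixed datum.*

Cases I$_\pm$, II and III give Theorems 1, 2 and 3 of [LLLZ], respectively. In particular, the separatrix data satisfy
$$b_n\sim\pm2\Bigl(\frac{\pi n}Q\Bigr)^{3/5},\qquad a_n\sim-\Bigl(\frac{\pi n}Q\Bigr)^{2/5},\qquad\text{where }\ \frac\pi Q=\frac{\sqrt{3\pi}\,\Gamma(11/6)}{\Gamma(1/3)}.$$
To start the sequences at $n=1$, as in [LLLZ], shift the index by an even integer. This preserves these growth laws, the sign of $h_n$ and the order of the types.

The logarithms in [LLLZ] are printed with $\cos(Q\xi-\gamma)$ in place of $\cos\varphi$. Our form is the one that remains valid up to the ends of the intervals, as explained in the remark at the end of §4.

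## 3. Computing one Stokes multiplier

### 3.1. The scalar equation and its symmetry

The lower entry $u$ of a vector solution of (1) satisfies
$$u''-\frac{u'}{\lambda-a}=\Bigl(4\lambda^3+b^2-4a^3-\frac b{\lambda-a}\Bigr)u. \tag{6}$$
By (2), $\Phi_k$ and $\Phi_{k+1}$ share a column. Let $u_k$ be its lower entry multiplied by $(-1)^{k+1}\sqrt2$. Then
$$u_k\sim\lambda^{-1/4}e^{-(-1)^k\Lambda}\quad\text{for }\ \bigl|\arg\lambda-\tfrac{2\pi k}5\bigr|<\tfrac{3\pi}5,\qquad\qquad u_{k-1}=u_{k+1}+s_ku_k. \tag{7}$$
The identity in (7) is the other column of (2).

Let $\omega=e^{2\pi i/5}$. The substitution $\lambda\mapsto\omega\lambda$ changes the sign of $\Lambda$ and turns (6) into the same equation with data $(\omega^{-1}a,\omega b)$. A decaying solution is determined by its leading term, so
$$u_{k+1}(\omega\lambda;a,b)=e^{-i\pi/10}\,u_k(\lambda;\omega^{-1}a,\omega b)\qquad\text{for all }k.$$
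By (7), this gives the familiar symmetry
$$s_k(a,b)=s_0(\omega^{-k}a,\omega^kb). \tag{8}$$

From now on all powers are principal.

### 3.2. The Liouville–Green bound

**Lemma 2.** *Let $V:\mathbb R\to\mathbb C$ be $C^2$ with $\operatorname{Re}V>0$, and let $S'=V^{1/2}$. Put $g=-V^{-1/4}(V^{-1/4})''$, and suppose that $\varepsilon=\int_{\mathbb R}|g|\le\frac12$. Then $Y''=VY$ has a solution $Y=V^{-1/4}e^Sf$ with $f(-\infty)=1$ and $\sup|f-1|\le2\varepsilon$.*

*Proof.* The equation for $f$ is $(V^{-1/2}e^{2S}f')'=e^{2S}gf$. By differentiation, it holds for any bounded continuous solution of
$$f(x)=1+\frac12\int_{-\infty}^x\bigl(1-e^{2S(r)-2S(x)}\bigr)g(r)f(r)\,dr.$$
Since $\operatorname{Re}S$ is increasing, this integral operator has norm at most $\varepsilon$ on bounded continuous functions. So there is a solution with $|f|\le2$, and it satisfies $|f(x)-1|\le2\int_{-\infty}^x|g|$. ∎

### 3.3. The estimate on the line

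Define the analytic function
$$J(\alpha)=\int_1^\infty\frac{dv}{(v-\alpha)\sqrt{v^3-1}},\qquad\alpha\in\mathbb C\setminus[1,\infty).$$
Taking $v^{-3}$ as the variable of integration gives
$$\int_1^\infty\frac{dv}{\sqrt{v^3-1}}=\tfrac13\mathrm B(\tfrac16,\tfrac12)=\tfrac56Q,\qquad J(0)=\tfrac13\mathrm B(\tfrac12,\tfrac12)=\frac\pi3. \tag{9}$$

**Proposition 3.** *Let $a,b,\tau\in\mathbb C$ and $R=|\tau|$ satisfy*
$$\tau^3=a^3-\tfrac14b^2,\qquad|\arg\tau|\le\tfrac\pi7,\qquad|a|\le2R,\qquad\operatorname{Re}a\le\tfrac14R.$$
*Then, uniformly as $R\to\infty$,*
$$s_0(a,b)=i\exp\Bigl\{2Q\tau^{5/2}+\frac b{2\tau^{3/2}}\,J\Bigl(\frac a\tau\Bigr)+O(R^{-5/2})\Bigr\}.$$

*Proof.* Let $L$ be the line $\lambda=\frac12R+ix$, $x\in\mathbb R$. On $L$, the substitution $u=(\lambda-a)^{1/2}Y$ turns (6) into
$$\frac{d^2Y}{dx^2}=VY,\qquad V=4w^2+\frac b{\lambda-a}-\frac3{4(\lambda-a)^2},\qquad w=(\tau^3-\lambda^3)^{1/2}.$$

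*Step 1: Lemma 2 applies.* We have $\operatorname{Re}\lambda^3=\frac18R^3-\frac32Rx^2$ and $\cos\frac{3\pi}7=\sin\frac\pi{14}\ge\frac17$. Therefore
$$\operatorname{Re}(\tau^3-\lambda^3)\ge\bigl(\tfrac17-\tfrac18\bigr)R^3,\qquad\operatorname{Re}(\lambda-a)\ge\tfrac14R.$$
Use these bounds for $|\lambda|\le4R$ and the triangle inequality for $|\lambda|\ge4R$. They give $|w|\asymp|\lambda|^{3/2}$ and $|\lambda-a|\asymp|\lambda|$ on $L$, with absolute constants.

Also $|b|\le6R^{3/2}$, so $V-4w^2=O(R^{1/2})$. For large $R$ it follows that
$$\operatorname{Re}V>0,\qquad|V|\asymp|\lambda|^3,\qquad V'=O(|\lambda|^2),\qquad V''=O(|\lambda|).$$
Hence $g=\frac14V''V^{-3/2}-\frac5{16}V'^2V^{-5/2}=O(|\lambda|^{-7/2})$, and $\varepsilon=O(R^{-5/2})$.

*Step 2: comparing the two ends of $L$.* The binomial expansion and a differentiation give, respectively,
$$V^{1/2}=2w+\frac b{4w(\lambda-a)}+O(|\lambda|^{-7/2}),\qquad 2w=\frac d{dx}\Bigl(-\frac{4i}5\lambda w\Bigr)+\frac{6\tau^3}{5w}.$$
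So in Lemma 2 we may take
$$S=-\frac{4i}5\lambda w+\int_{-\infty}^xF,\qquad F=\frac1w\Bigl(\frac{6\tau^3}5+\frac b{4(\lambda-a)}\Bigr)+O(|\lambda|^{-7/2}). \tag{10}$$
The lemma yields the solution $u=\sqrt2\,e^{i\pi/4}(\lambda-a)^{1/2}V^{-1/4}e^Sf$ of (6).

Fix $a,b$ and let $x\to\pm\infty$. Then $\arg\lambda\to\pm\frac\pi2$ and $\arg w\to\pm\frac\pi4$, so $w=\mp i\lambda^{3/2}(1+O(\lambda^{-3}))$. Consequently
$$-\tfrac{4i}5\lambda w=\mp\Lambda+o(1),\qquad\sqrt2\,(\lambda-a)^{1/2}V^{-1/4}\sim e^{\pm i\pi/4}\lambda^{-1/4},$$
and thus
$$u\sim\lambda^{-1/4}e^{\Lambda}\quad(x\to-\infty),\qquad u\sim i\,e^{\int_{\mathbb R}F}f(x)\,\lambda^{-1/4}e^{-\Lambda}\quad(x\to+\infty).$$

At both ends $\operatorname{Re}\Lambda\to-\infty$. At the lower end, (7) shows that $u\sim u_{-1}\to0$ while $u_0$ is unbounded. Hence $u=u_{-1}=u_1+s_0u_0$. At the upper end $u_1/u_0\to0$, so
$$s_0=\lim_{x\to+\infty}\frac u{u_0}=i\,e^{\int_{\mathbb R}F}\bigl(1+O(R^{-5/2})\bigr).$$

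*Step 3: the integral.* The error term in (10) contributes $O(R^{-5/2})$ to $\int_{\mathbb R}F$. For the main term put $v=\lambda/\tau$. On $L$ we have $w=\tau^{3/2}(1-v^3)^{1/2}$, because $\tau^3$ and $\tau^3-\lambda^3$ both have positive real part.

This expression for $w$ is analytic off the three rays $v^3\in[1,\infty)$. The ray $v\ge1$ lies to the right of $L$. The other two rays and the point $\lambda=a$ lie to its left.

The integrand is $O(|\lambda|^{-3/2})$ at infinity, so we may fold $L$ onto the ray $v\ge1$. The new path runs inward along the lower side and outward along the upper side. We have $dx/w=\tau\,dv/(iw)$, and $iw=\pm\tau^{3/2}\sqrt{v^3-1}$ on the upper and lower sides respectively. By (9), the main term integrates to
$$\frac2{\tau^{1/2}}\int_1^\infty\Bigl(\frac{6\tau^3}5+\frac b{4(\tau v-a)}\Bigr)\frac{dv}{\sqrt{v^3-1}}=2Q\tau^{5/2}+\frac b{2\tau^{3/2}}\,J\Bigl(\frac a\tau\Bigr).\qquad∎$$

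## 4. Proof of Theorem 1

### Cases I$_\pm$ and II

Allow $\xi$ to be complex, with $|\operatorname{Im}\xi|\le1$ and $\operatorname{Re}\xi$ large. Put
$$E=\tfrac14b^2-a^3=\xi^{6/5}+c,$$
where the constant $c$ is $-a^3$ in case I$_\pm$ and $b^2/4$ in case II.

By (8), $s_1(a,b)=s_0(\omega^{-1}a,\omega b)$. For these rotated data $\tau^3=-\omega^2E=e^{-i\pi/5}E$, and we take $\tau=e^{-i\pi/15}E^{1/3}$. Then $\arg\tau\to-\frac\pi{15}$. Also $\omega^{-1}a/R$ tends to $0$ in case I$_\pm$, and in case II to $-\omega^{-1}$, which has negative real part. So Proposition 3 applies. Since $2Qe^{-i\pi/6}=P-iQ$, it gives
$$Z:=-is_1=\exp\Bigl\{(P-iQ)E^{5/6}+\frac{ib}{2E^{1/2}}\,J\bigl(e^{-i\pi/3}aE^{-1/3}\bigr)+O(\xi^{-1})\Bigr\}.$$

In case I$_\pm$ the term containing $J$ is $\pm\frac{i\pi}3+O(\xi^{-2/5})$, by (9). In case II it is $O(\xi^{-3/5})$. As $Z$ is exponentially large, we may write
$$Z-\tfrac12=e^{(P-iQ)\xi+i\gamma+\eta(\xi)},\qquad\eta(\xi)=\tfrac56c\,(P-iQ)\,\xi^{-1/5}+O(\xi^{-2/5}), \tag{11}$$
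with $\eta$ holomorphic. By Cauchy's estimate, $\eta'=O(\xi^{-1/5})$ on the real axis.

Now let $\xi$ be real, and define
$$M=e^{P\xi+\operatorname{Re}\eta},\qquad\varphi=Q\xi-\gamma-\operatorname{Im}\eta.$$
Then $Z=\frac12+Me^{-i\varphi}$ exactly, and $\varphi'=Q+O(\xi^{-1/5})>0$.

The rest is algebra. From (3) we have $s_4=i\overline Z$, $s_4=i(1+s_1s_2)$ and $s_3=-\overline{s_2}$. Therefore
$$s_2=-i\,\frac{\overline Z-1}Z,\qquad -is_0=1+s_2s_3=\frac{2\operatorname{Re}Z-1}{|Z|^2}=\frac{2M\cos\varphi}{|Z|^2},\qquad s_1-s_4=2M\sin\varphi.$$
So the type is A, B or C according as $\cos\varphi$ is positive, zero or negative. At $\xi_n$ we have $\sin\varphi=(-1)^{n-1}$, which gives (a). The same identities give
$$\log|s_0|=-P\xi+\log|2\cos\varphi|+O(\xi^{-1/5})\qquad(\xi\ne\xi_n),$$
$$\arg s_2=2\varphi-\tfrac\pi2+O(M^{-1}),\qquad-\arg s_3=2\varphi+\tfrac\pi2+O(M^{-1})\pmod{2\pi}.$$
Substituting these in (4) and (5) proves (b) and (c).

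### Case III

By (8), $s_2(a,b)=s_0(\omega^{-2}a,\omega^2b)$. For these rotated data take $\tau=e^{-2\pi i/15}(\xi^{6/5}-b^2/4)^{1/3}$. Proposition 3 applies, because $\frac{2\pi}{15}<\frac\pi7$, $a/R\to1$ and $\operatorname{Re}(\omega^{-2}a)<0$. The argument of $J$ tends to $e^{-2\pi i/3}$, so the term containing $J$ is $O(\xi^{-3/5})$. Thus
$$s_2=i\exp\bigl\{(1-i\sqrt3)\,Q\xi+O(\xi^{-1/5})\bigr\}.$$
For large $\xi$ we get $-is_0=1+s_2s_3=1-|s_2|^2<0$, so the type is C. Moreover,
$$\log|s_0|=2Q\xi+O(\xi^{-1/5}),\qquad\arg s_2=\tfrac\pi2-\sqrt3\,Q\xi+O(\xi^{-1/5}).$$
Substituting these in (5) proves (d). ∎

**Remark (the ends of the intervals).** We have $\cos\varphi=\cos(Q\xi-\gamma)+O(\xi^{-1/5})$. So (b) and (c) imply the formulas with $\cos(Q\xi-\gamma)+o(1)$ inside the logarithm, which is what the argument in [LLLZ] yields. They also imply the printed form $\log[\pm2\cos(Q\xi-\gamma)]+o(1)$ whenever $\xi^{1/5}|\cos(Q\xi-\gamma)|\to\infty$.

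The printed form needs some restriction of this kind. If $c\ne0$, then (11) shows that $\cos(Q\xi_n-\gamma)\ne0$ for large $n$, whereas $\log|s_0|\to-\infty$ as $\xi\to\xi_n$. The formulas of Theorem 1 hold uniformly on the whole intervals.
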